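\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\WP}{\mathbb{WP}}

\begin{document}
\title{On K3 moduli spaces inside weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clingher and Malmendier described moduli spaces of certain K3 surfaces of Picard rank fourteen as open subsets of weighted projective spaces. We determine all moduli spaces of this kind for arbitrary polarizing lattices of rank at most fourteen. There are nineteen, and eight of them have rank fourteen. This follows from a classification of all orthogonal modular varieties of dimension at least five that are open in a weighted projective space. The classification contains five exceptional groups, whose free algebras of modular forms we construct from Weierstrass models.
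\end{abstract}
\maketitle

\section{Introduction and summary of results}

Let $L$ be a primitive sublattice of signature $(1,\rho-1)$ in the K3 lattice, and let $T_L$ be its orthogonal complement. As in \cite{CM}, two $L$-polarized K3 surfaces are identified when some isomorphism matches their polarizations up to an isometry of $L$. By the Torelli theorem, a connected component of the coarse moduli space is
\[
\mathscr{M}_L=\Gamma_L\backslash\cD .
\]
Here $\cD$ is the type IV domain of dimension $n=20-\rho$ attached to $T_L$, and $\Gamma_L\subset O^+(T_L)$ consists of the isometries that extend to the K3 lattice. One has $\Gamma_L=O^+(T_L)$ if $\rho\ge12$ or if $L$ is 2-elementary \cite{Ni}.

We write $H$ for the hyperbolic plane and take all root lattices to be \emph{negative} definite. The main result of \cite{CM} concerns the three 2-elementary lattices of rank fourteen whose general K3 surface has finite automorphism group. For example, it gives open embeddings
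\[
\mathscr{M}_{H\oplus E_8\oplus A_1^4}\subset\WP_{(4,4,6,6,8,10,12)},\qquad
\mathscr{M}_{H\oplus D_8\oplus D_4}\subset\WP_{(2,6,8,10,12,16,20)} .
\]
The purpose of this article is to find all descriptions of this kind, without assumptions on the discriminant group or on the automorphisms.

Let $V$ be a rational quadratic space of signature $(2,n)$. An arithmetic group $\Gamma\subset O^+(V)$ will be called \emph{weighted projective} if $\Gamma\backslash\cD$ is isomorphic to a Zariski open subset of a weighted projective space. Two groups $\Gamma,\Gamma'$ are \emph{equivalent} if a similitude carries $\pm\Gamma$ to $\pm\Gamma'$.

\subsection{Polarizations of rank at most fourteen}

The following will be proved in Section~\ref{sec:moduli}.

\begin{theorem}\label{thm:K3}
Let $L$ be any polarizing lattice of rank $\rho\le14$. Then $\mathscr{M}_L$ is an open subset of a weighted projective space if and only if $\Gamma_L$ is equivalent to $O^+(M)$ for one of the nineteen lattices $M$ in Table~\ref{tab:K3}. The weights are those in the table, and every entry occurs.
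\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|l|l|}
\hline
\rho & M & \text{weights}\\
\hline
14 & H^2\oplus A_1^4 & 4,4,6,6,8,10,12\\
 & H\oplus H(2)\oplus D_4 & 2,6,8,10,12,16,20\\
 & H(2)^2\oplus A_1^4 & 4,6,8,10,12,16,18\\
 & H^2\oplus D_4 & 4,6,10,12,16,18,24\\
 & H\oplus H(2)\oplus A_1^4 & 2,4,6,8,8,10,12\\
 & H\oplus H(4)\oplus D_4 & 2,4,4,6,6,8,10\\
 & H\oplus H(4)\oplus A_1^4 & 2,4,4,4,6,6,6\\
 & H^2\oplus A_4 & 4,6,7,8,9,10,12\\
\hline
13 & H^2\oplus A_5 & 4,6,6,7,8,9,10,12\\
 & H^2\oplus D_5 & 4,6,8,10,12,14,16,18\\
\hline
12 & H^2\oplus A_6 & 4,5,6,6,7,8,9,10,12\\
 & H^2\oplus D_6 & 4,6,8,10,12,12,14,16,18\\
 & H^2\oplus D_6^+ & 4,6,6,8,10,12,14,16,18\\
 & H^2\oplus E_6 & 4,6,7,10,12,15,16,18,24\\
\hline
11 & H^2\oplus A_7 & 4,4,5,6,6,7,8,9,10,12\\
 & H^2\oplus D_7 & 4,6,8,10,10,12,12,14,16,18\\
 & H^2\oplus E_7 & 4,6,10,12,14,16,18,22,24,30\\
\hline
10 & H^2\oplus D_8 & 4,6,8,8,10,10,12,12,14,16,18\\
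 & H^2\oplus E_8 & 4,10,12,16,18,22,24,28,30,36,42\\
\hline
\end{array}
\]
\caption{The nineteen moduli spaces. The rational lattice $D_6^+$ is spanned by $D_6$ and a half-spin weight.}
\label{tab:K3}
\end{table}

\begin{remark}
The weights given in \cite{CM} for $L=H\oplus E_8\oplus D_4$ are those of the third row. They belong to the group used by Vinberg \cite{Vi10}, which has index three in $O^+(T_L)$. Allowing all isometries of $L$ gives the fourth row.
\end{remark}

\subsection{Arbitrary modular groups}

Theorem~\ref{thm:K3} is a special case of a classification that covers all arithmetic groups in dimension $n\ge5$. For an even lattice $T$, let $A_T=T^*/T$, and let $W(T)$ be the group generated by the reflections in $(-2)$-vectors. A vector $v\in T$ is \emph{long} if $v^2=-4$ and $v\cdot T\subset2\Z$. We call the following seventeen lattices \emph{standard}:
\begin{equation}\label{eq:standard}
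\begin{array}{ll}
H^2\oplus R, & R=A_3,\dots,A_7,\ D_4,\dots,D_8,\ E_6,E_7,E_8,\\[2pt]
H\oplus H(2)\oplus R,\quad H(2)^2\oplus R,\qquad & R=A_3,\ D_4 .
\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge5$. An arithmetic group is weighted projective if and only if it is equivalent to one of the following:
\begin{enumerate}
\item a group $\Gamma$ generated by reflections, with $W(T)\subset\Gamma\subset O^+(T)$ for a standard lattice $T$;
\item one of five exceptional groups.
\end{enumerate}
Each exceptional group is generated by $W(T)$ and reflections in long vectors of $T$. The lattices and weights are
\[
\begin{array}{c|l|l}
n & T & \text{weights}\\
\hline
6 & H\oplus H(4)\oplus D_4 & (2,2,3,4,4,5,6)\\
6 & H(2)\oplus H(4)\oplus D_4 & (2,2,2,2,3,3,4)\\
5 & H\oplus\langle16\rangle\oplus D_4 & (2,2,3,4,5,6)\\
5 & H(2)\oplus\langle16\rangle\oplus D_4 & (2,3,4,4,5,6)\ \text{ and }\ (2,2,2,3,3,4).
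\end{array}
\]
Every weighted projective group is equivalent to one whose algebra of modular forms is free.
\end{theorem}

The long vectors are specified in Section~\ref{sec:exceptional}. A group with a free algebra of modular forms is weighted projective, so the theorem classifies these groups up to equivalence as well. It also applies to polarizations of rank fifteen, and to K3 surfaces with a marking of $L$ or a level structure. The dimensions $n\le4$ are not covered.

\subsection{Earlier work and general overview}

The freeness of the algebras in Theorem~\ref{thm:main}(1) is known. It follows from work of Freitag and Hermann \cite{FH}, Vinberg \cite{Vi10,Vi18}, Hashimoto and Ueda \cite{HU}, and Wang and Williams \cite{WW1,WW2}, among others. Equations for the K3 surfaces in several rows of Table~\ref{tab:K3} can be found in \cite{CM,CMW1,CMW2,CMW3}.

In the converse direction, Vinberg and Shvartsman \cite{VS} showed that smoothness at a zero-dimensional cusp forces a simplicial Weyl chamber, and hence $n\le10$. Wang \cite{Wa} classified the free algebras for groups that contain the discriminant kernel of a lattice splitting $H^2$. Theorem~\ref{thm:main} removes this hypothesis for $n\ge5$. To our knowledge, the five exceptional algebras have not appeared before.

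In Section~\ref{sec:cusps} we recall the criterion of \cite{VS} and list the simplices. In Section~\ref{sec:roots} we reconstruct a lattice from the group. The point there is that every reflection fixes a line in any given isotropic plane, so the cusps on a single boundary curve determine the group. Section~\ref{sec:exceptional} treats the exceptional groups, and Section~\ref{sec:moduli} returns to K3 surfaces.

\section{Reflection groups at the cusps}\label{sec:cusps}

Until Section~\ref{ssec:models}, we assume that $n\ge5$ and that $\Gamma\subset O^+(V)$ is weighted projective and contains $-1$. Let $Y=\Gamma\backslash\cD$, with Baily--Borel compactification $\overline Y$. A \emph{root} is a vector $x\in V$ with $x^2<0$ whose reflection $s_x$ lies in $\Gamma$. Its \emph{class} is $x^2$ modulo rational squares.

The letters $I$ and $J$ denote rational isotropic lines and planes; both exist because $n\ge5$. The roots orthogonal to $I$ generate a reflection group $W_I$ on $I^\perp/I$. Similarly, we obtain a finite reflection group $W_J$ on $J^\perp/J$.

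\subsection{The simplex condition}

\begin{lemma}\label{lem:global}
The variety $\overline Y$ is a weighted projective space, and $\Gamma$ is generated by reflections and $-1$.
\end{lemma}

\begin{proof}
Let $Y\subset\WP$ be an open embedding. The boundary of $\overline Y$ has dimension one, so regular functions on $Y$ are constant. Hence $\WP\setminus Y$ contains no divisor. An effective ample divisor on $\overline Y$ defines an ample $\Q$-Cartier divisor on $\WP$ with the same section ring. Thus $\overline Y\cong\WP$.

In particular, the smooth locus of $Y$ is simply connected. Let $\Gamma'$ be generated by the reflections and $-1$. Apart from $\pm1$, only the elements $\pm s_x$ fix a divisor in $\cD$ \cite{GHS}. So $\Gamma'\backslash\cD\to Y$ is unramified in codimension one, and purity gives $\Gamma'=\Gamma$.
\end{proof}

The next statement is the criterion of Vinberg and Shvartsman \cite{VS}. We include a short proof in the form needed here.

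\begin{proposition}\label{prop:simplex}
For every $I$, the chamber of $W_I$ is a hyperbolic simplex of finite volume.
\end{proposition}

\begin{proof}
Put $E=I^\perp/I$, and realize $\cD$ as the tube domain $E_{\mathbb R}+iC$. Let $\Gamma_I$ be the pointwise stabilizer of $I$, and let $\Gamma_I^r$ be its subgroup generated by reflections.

By Lemma~\ref{lem:global}, the cusp has arbitrarily small neighborhoods that are quotients of a ball $\mathbb B$ by a finite group acting freely in codimension one. Such a neighborhood meets $Y$ in $\Gamma_I\backslash\Omega$, where $\Omega$ is connected and contains
\[
\Omega'=\Gamma_I\cdot\{z:\operatorname{Im}z\in y+C\}
\]
for some $y\in C$; see \cite[III.6]{AMRT}. The set $\Omega'$ is contractible, since translation along $iy$ moves any compact subset into a convex subset.

The map $\Gamma_I^r\backslash\Omega\to\Gamma_I\backslash\Omega$ is unramified in codimension one, and the complement of a curve in $\mathbb B$ is 2-connected. So $\Gamma_I^r\backslash\Omega$ is a finite quotient of this complement. It follows that $\Gamma^r_I$ has finite index in $\Gamma_I$, and that $H^2(\Gamma_I^r\backslash\Omega,\Q)=0$. The inclusions $\Omega'\subset\Omega\subset\cD$ now give $H^2(\Gamma_I^r,\Q)=0$.

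Because the index is finite, the chamber of $W_I$ has finite volume, and $\Gamma_I^r$ is an extension of $W_I$ by a full lattice in $E$. The chamber is contractible, so $H^3(W_I,\Q)=0$. The Hochschild--Serre spectral sequence therefore gives $H^1(W_I,E)=0$.

Let $\alpha_1,\dots,\alpha_m$ be the simple roots, and choose any $c_1,\dots,c_m\in\Q$. The affine reflections in the hyperplanes $x\cdot\alpha_i=c_i$ satisfy the Coxeter relations. Since $H^1(W_I,E)=0$, they have a common fixed point. So the $\alpha_i$ are linearly independent.
\end{proof}

\subsection{Hyperbolic simplices}\label{ssec:simplices}

The simplices in question have $n\ge5$ walls and are non-compact. They are listed in \cite[\S6.9]{Hu}, and 34 of them can be realized over $\Q$. We write each group, after rescaling the form, as $W(S)\rtimes G$. Here $S$ is an even lattice spanned by the roots of one class, and $G$ is a finite group of symmetries of the chamber of $W(S)$. We call $S$ a \emph{core}.

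\emph{Type} (i). Fifteen diagrams are simply laced. They are the overextended diagrams of the thirteen root systems $R$ in \eqref{eq:standard}, and the complete bipartite graphs $K_{2,3}$ and $K_{1,5}$. Their root lattices are, respectively,
\[
S=H\oplus R,\qquad H(2)\oplus A_3,\qquad H(2)\oplus D_4 .
\]
Every $(-2)$-vector of $S$ is a root \cite[Prop.~5.10]{Kac}. Seventeen further diagrams arise from these by adjoining reflections in vectors $p-p'$, where $p,p'$ are non-adjacent nodes with the same neighbors.

\emph{Type} (ii). This is the cycle with labels $3,4,3,3,4$. Here $G=\fS_4$ is generated by the reflections in $p_i-p_j$. The chamber of $W(S)$ has eight walls $p_i,p_i'$, with
\[
p_i\cdot p_j=p_i'\cdot p_j'=0,\qquad p_i\cdot p_j'=1\quad(i\ne j),\qquad p_i\cdot p_i'=3 .
\]
They span $\Sigma_5=\langle16\rangle\oplus D_4$.

\emph{Type} (iii). This is the cycle with labels $3,3,4,3,3,4$. Again $G=\fS_4$ is generated by the reflections in $p_i-p_j$. There are nine walls $q,p_i,p_i'$, and the nonzero products of distinct walls are
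\[
q\cdot p_i=q\cdot p_i'=1,\qquad p_i\cdot p_i'=2 .
\]
They span $\Sigma_6=H(4)\oplus D_4$. By the symmetry of the cycle, both classes of roots give such a core.

In types (ii) and (iii), the vector $p_i+p_i'$ does not depend on $i$. The walls listed are those produced by Vinberg's algorithm for the $(-2)$-vectors of $\Sigma_5$ and $\Sigma_6$; cf.\ \cite{Ro}. So here too every $(-2)$-vector is a root.

A plane $J\supset I$ corresponds, up to $W_I$, to an ideal vertex of the simplex. Hence $W_J$ is an irreducible Weyl group of rank $n-2$. If $S$ is a core of $W_I$ and $\delta$ generates $S\cap J/I$, we define $N_I>0$ by $\delta\cdot S=N_I\Z$.

We call $J$ \emph{admissible} for a class if the following hold.
\begin{itemize}
\item The roots of this class in $J^\perp/J$ form an irreducible ADE system of rank $n-2$. We denote its root lattice by $R$.
\item For every $I\subset J$, the roots of this class span a core $S_I$ of $W_I$.
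\item All $N_I$ equal $1$, unless $R$ is $A_3$ or $D_4$.
\end{itemize}
We use the usual coordinates on $A_3=D_3\subset\Z^3$ and $D_4\subset\Z^4$. A vector of $R^*$ is \emph{small} if it is a root of $R$, or if $R=A_3$ and it is conjugate to $(1,0,0)$.

\begin{lemma}\label{lem:vertices}
\begin{enumerate}
\item If $W_J$ has type $A$, $B$ or $D$, then $J$ is admissible for the class that contains an $A_2$ at $J$. An admissible plane always exists.
\item Let $J$ be admissible and $I\subset J$. Then $N_I$ divides $4$, and $\delta^\perp\subset S_I$ is spanned by roots. Either $S_I=H(N_I)\oplus R$ with $\delta\in H(N_I)$, or $S_I=\Sigma_5$, $R=A_3$ and $N_I=4$.
\item Suppose moreover that $N_I\ge2$, and choose any splitting $\delta^\perp=\Z\delta\oplus R$. Then some $(-2)$-vector $x\in S_I$ with $x\cdot\delta=N_I$ has small projection to $R^*$. For $S_I=\Sigma_5$, both $(1,0,0)$ and $(2,2,1)$ occur as projections.
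\end{enumerate}
\end{lemma}

\begin{proof}
This is read off from the diagrams. An overextended diagram has its standard ideal vertex, where $N_I=1$. The only further ideal vertices are $\widetilde E_7$ in the case $A_7$ and $\widetilde E_8$ in the case $D_8$. The ideal vertices of $K_{2,3}$ and $K_{1,5}$ are $\widetilde A_3$ and $\widetilde D_4$, with $N_I=2$. In types (ii) and (iii), the null vectors of the irreducible affine subdiagrams of rank $n-2$ are, up to $O(S)$,
\[
p_1+p_2+p_3'+p_4'\qquad\text{and}\qquad 2q+p_1+p_2+p_3+p_4 ,
\]
and $N_I=4$. In type (iii) there is also the null vector $p_i+p_i'$, where the other class forms a $\widetilde D_4$. This proves (2) and the first part of (1).

If all $W_J$ have type $E$, then all cores are $H\oplus E_{n-2}$. If all have type $F_4$, then every $W_I$ comes from $K_{1,5}$ with $G=\fS_5$ or $\fS_4$. These are the groups $[3,3,3,4,3]$ and $[3,3,4,3,3]$, in which both classes span cores. In either situation every $J$ is admissible.

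For (3), any splitting is conjugate to one obtained by deleting a node of multiplicity one from the affine diagram. We take for $x$ a wall outside the affine diagram. Its products with the simple roots of $D_4$ are $1$ at the central node and $0$ elsewhere; for $\Sigma_6$, delete $p_4$ and use $p_4'$. For $K_{2,3}$ the products are $(1,0,1)$ or $(0,1,0)$. For $\Sigma_5$, delete $p_1$; then $p_1'$ and $p_3$ have products $(0,1,0)$ and $(3,0,1)$.
\end{proof}

\section{The lattice spanned by the roots}\label{sec:roots}

Fix an admissible plane $J$. We rescale the form so that the corresponding class is that of $-2$, and we call the roots of square $-2$ \emph{short}. Two short roots have integral product, because $(x\cdot y)^2=\operatorname{tr}(s_xs_y)-n+2$ is an integer. So the short roots span an even $\Gamma$-invariant lattice $T$.

\begin{proposition}\label{prop:lattice}
Every $(-2)$-vector of $T$ is a root. Moreover, there is a line $I'\subset J$ such that
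\[
T\cong H(N)\oplus S_{I'},\qquad N=\min_{I\subset J}N_I,\qquad N_{I'}=\max_{I\subset J}N_I .
\]
If $R=A_3$, then $N\le2$.
\end{proposition}

\begin{proof}
\emph{Step 1: one cusp.} For $I\subset J$, let $T_I$ be spanned by the short roots in $I^\perp$. Lift the $n$ simple roots of $W_I$ to roots in $I^\perp$. The lifts span a complement to $I$, which contains a lift of every root of $S_I$. For such a lift $\alpha$, consider the set of $\lambda\in I$ for which $\alpha+\lambda$ is a root. It does not depend on $\alpha$, since the roots of $S_I$ are conjugate. It is a group, since $x+y=s_x(y)$ is a root whenever $x,y$ are short roots with $x\cdot y=1$. Thus
\[
T_I=(T_I\cap I)\oplus S_I ,
\]
and every $(-2)$-vector of $T_I$ is a root.

By Lemma~\ref{lem:vertices}(2), the lattice $T_I\cap J^\perp$ is spanned by the short roots in $J^\perp$, so it does not depend on $I$. Write it as $\Lambda\oplus R$, where $\Lambda\subset J$ has rank two. Pairing with $\Lambda$ gives a map $\pi\colon T\to\Lambda^*$. We have $\pi(T_I)=\Z\xi_I$, where $\xi_I$ is $N_I$ times a primitive vector. Lemma~\ref{lem:vertices}(3) implies the following:
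\begin{equation}\label{eq:small}
\begin{gathered}
\text{if $N_I\ge2$ and $z\in T_I$ lies over $\xi_I$ with small projection,}\\
\text{then $z^2\equiv-2 \bmod 2N_I$.}
\end{gathered}
\end{equation}
Indeed, the small vectors in a coset of $R$ form one Weyl orbit, so $z$ differs from a short root by an element of $\Lambda$.

Among the lattices $\Z\xi_I+\Z\xi_{I'}$ that contain $4\Lambda^*$, choose a maximal one, $P$. Such lattices exist, as one sees by taking a basis of $\Lambda$.

\emph{Step 2: adding roots.} Let $\xi_I,\xi_{I'}$ be a basis of $P$, with any choice of signs and with $N_I\le N_{I'}$. We claim that there are short roots $x,y$ over $\xi_I,\xi_{I'}$ with $x\cdot y=1$.

Adding elements of $\Lambda\cap I'$ to $y$ changes $x\cdot y$ by arbitrary multiples of $g=[\Lambda^*:P]/N_{I'}$, which divides $4$. So it suffices to achieve $x\cdot y\equiv1\bmod g$. If $R\ne A_3,D_4$, then $P=\Lambda^*$ and $g=1$.

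Suppose that $R=A_3$ and $N_I=4$. Then $\Lambda$ pairs with $x$ and $y$ into $4\Z$, so $x\cdot y\bmod 4$ depends only on the projections to $R^*$. The conjugates of $(1,0,0)$ and $(2,2,1)$ have products $0,\pm1,2$ with $(1,0,0)$. Hence every residue occurs.

In the other cases we choose the splitting so that $T_I$ contains an isotropic vector $f\perp R$ over $\xi_I$. We may then take $x=f+\alpha$ for any root $\alpha\in R$. We are done if $\alpha\cdot y$ takes all values modulo $4$, which holds if the projection of $y$ is a root. If $N_{I'}=1$, the projection of $y$ can be any vector in its coset of $R$. The vectors $(2,1,0,0)\in D_4^*$, up to triality, and $\pm\frac12(3,1,1)\in A_3^*$ also give all values.

It remains to treat the case where $R=A_3$ and $y$ has projection $(1,0,0)$. Then $\alpha\cdot y$ takes the values $0,\pm1$, so we succeed unless $g=4$ and $f\cdot y\equiv-1\bmod4$. Suppose that this happens. Then the construction succeeds with $-f$ in place of $f$. Hence $y-f\in T_{I''}$ for some $I''$, and $\xi_{I''}=\xi_{I'}-\xi_I$ by the maximality of $P$. The equality $g=4$ forces $N_I=N_{I'}$ and $\xi_I\equiv\xi_{I'}\bmod 2\Lambda^*$. So $N_{I''}\ge2$. But $(y-f)^2\equiv0\bmod4$, which contradicts \eqref{eq:small}. The claim follows.

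\emph{Step 3: all cusps.} The root $x+y$ lies over $\xi_I+\xi_{I'}$. By maximality, this vector is $\xi_{I''}$ for some $I''$, and so $T_{I''}\subset T_I+T_{I'}$. By the Euclidean algorithm, repeated sums and differences reach every primitive vector of $P$, and hence every line in $J$.

Every vector of $V$ is orthogonal to some line in $J$. Therefore $T=T_I+T_{I'}$, so that $\pi(T)=P$ and $T\cap J^\perp=\Lambda\oplus R$. Consequently $T\cap I^\perp=T_I$ for every $I\subset J$. By Step~1, all $(-2)$-vectors of $T$ are roots.

\emph{Step 4: the splitting.} Choose a basis $e_1,e_2$ of $\Lambda$ such that $P$ has the basis $\xi_I=Ne_1^*$, $\xi_{I'}=N_{I'}e_2^*$ with $N\mid N_{I'}$. Then $I'=\Q e_1$.

If $R=A_3$ and $N=4$, then all vectors over $\xi_I$, $\xi_{I'}$ and $\xi_I+\xi_{I'}$ project to the same nonzero element of $R^*/R$. This is impossible. So we can choose $f$ as in Step~2, and $\langle e_1,f\rangle\cong H(N)$.

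If $N\ge2$, choose a short root $y$ over $\xi_{I'}$ with small projection. Applying \eqref{eq:small} to $y+f$ gives $N\mid f\cdot y$. Hence, for any $N$, both $e_1$ and $f$ pair with $T$ into $N\Z$. So $H(N)$ splits off, and its complement is isomorphic to $S_{I'}$.
\end{proof}

\begin{corollary}\label{cor:lattice}
We have $W(T)\subset\Gamma\subset O^+(T)$, and every reflection in $\Gamma$ is given by a $(-2)$-vector or a long vector of $T$. If all $W_I$ have type \textup{(i)}, then $T$ is standard.
\end{corollary}

\begin{proof}
A root outside the short class is orthogonal to some $I\subset J$. By Section~\ref{ssec:simplices}, it can be scaled to a vector $v$ with $v^2=-4$ and $v\cdot x=2$ for some short root $x$. Then $v=s_v(x)-x$ is a primitive vector of $T$. Since $s_v$ preserves $T$, it is long. The other statements follow from Proposition~\ref{prop:lattice}.
\end{proof}

\section{The exceptional groups}\label{sec:exceptional}

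We now bound the number of groups having a cusp of type (ii) or (iii), and then construct that many. A long vector $v$ defines an element $v/2$ of the 2-torsion subgroup $A_T[2]$. For the lattices below, $A_T[2]$ is a quadratic space over $\mathbb F_2$, and $v/2$ is nonsingular.

\subsection{Dimension six}

\begin{proposition}\label{prop:six}
Up to equivalence, at most two groups have a cusp of type \textup{(iii)}. For a suitable class of roots, $T=H(N)\oplus\Sigma_6$ with $N\le2$, and $N$ determines $\Gamma$.
\end{proposition}

\begin{proof}
The cycle of type (iii) has two ideal vertices $\widetilde C_4$, and these are admissible for opposite classes. Let $T'\subset T$ be spanned by the long roots. Applying Proposition~\ref{prop:lattice} and Corollary~\ref{cor:lattice} to both classes gives
\[
T\cong H(N)\oplus\Sigma_6,\qquad T'(\tfrac12)\cong H(N')\oplus\Sigma_6,\qquad 2T\subset T' .
\]
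Moreover, every $(-4)$-vector of $T'$ is a root. So $\Gamma$ is determined by $T$ and the subgroup $B=\frac12T'/T$ of $A_T[2]$. Comparing determinants gives $|B|=16N/N'$. After exchanging the classes, we may assume that $N\le N'$.

The cusp $\Q e_1$, with $e_1\in H(N)$ as in Step~4, has type (iii). So for $i\ne j$ there is a long root $p_i-p_j+k_{ij}e_1$, while no vector $p_i-p_j'+ke_1$ is a root. The first fact gives $|B|\ge8$, and hence $N'\le2N$.

Suppose that $N'=4$, so that $N\ge2$. The vector $F=p_i+p_i'$ is isotropic, and in $T$ we have $F^\perp/\Z F\cong H(N)\oplus A_1^4$. All products in this lattice are even, so the short roots do not span a core at $\Q F$. This cusp therefore has type (i), and the long roots span a core whose determinant is at most $16$ in absolute value. But for each primitive isotropic $e\in H(4)^2\oplus D_4$, we have $|\det(e^\perp/\Z e)|\ge 64$. This contradiction shows that $N'\le2$.

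The radical of $A_T[2]$ is now $2A_T=\langle\epsilon,F/2\rangle$, where $\epsilon=\frac12\sum p_i$. If $B$ contained $F/2$ or $F/2+\epsilon$, then $p_1-p_2'+k_{12}e_1$ or $p_3-p_4'+k_{12}e_1$ would be a root. Thus $B\cap2A_T\subset\langle\epsilon\rangle$.

From the structure of $T'$, the bilinear form on $B$ has rank two and its radical is totally singular. Let $\overline B$ be the image of $B$ in the nondegenerate space $A_T[2]/2A_T$, which has order $4N^2$. Counting orders, we find that $N'=2$ and $B\cap2A_T=\langle\epsilon\rangle$. If $N=1$, then $\overline B$ is the whole space. If $N=2$, it is the hyperplane orthogonal to a singular vector.

Every nonsingular element $b\in A_T[2]$ comes from a long vector of $T$. The corresponding reflections induce the full orthogonal group of $A_T[2]/2A_T$. Their products also give all the maps $x\mapsto x+\langle x,b\rangle\eta$ with $\eta\in2A_T$. So all subgroups $B$ of the form just described are conjugate under $O(T)$.
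\end{proof}

\subsection{Dimension five}

\begin{proposition}\label{prop:five}
Up to equivalence, at most three groups have a cusp of type \textup{(ii)}. One has $T=H\oplus\Sigma_5$. The other two have $T=H(2)\oplus\Sigma_5$, and one of them is a subgroup of the other, of index divisible by ten.
\end{proposition}

\begin{proof}
For $n=5$ every plane is admissible. The class is the same for all planes, since each simplex has a unique core and any two planes meet a third. By Proposition~\ref{prop:lattice}, we have $T=H(N)\oplus\Sigma_5$ with $N\le2$. By Step~3 of its proof, $T\cap I^\perp=T_I$ for all $I$.

We first show that whether a long vector $v$ is a root depends only on $v/2\in A_T$. Let $S$ be a core of rank five. Any long vector of $S$ can be moved by $W(S)$ so that its mirror meets the interior of the chamber. Its reflection then permutes the walls. Since the products of walls are at most $3$, the vector is a difference of two orthogonal walls. Up to sign, these differences are distinct modulo $2S$. So long vectors of $S$ that are congruent modulo $2S$ are conjugate under $\pm W(S)$.

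Now let $v\equiv v'\bmod2T$ be long, and let $v$ be a root. By Meyer's theorem, some $I$ is orthogonal to both. After replacing $v$ by a conjugate, we have $v'=v-2\lambda$ with $\lambda\in T\cap I$. Choose a short root $x\perp I$ with $x\cdot v=2$. Then $v'=s_{x+\lambda}s_x(v)$ is a root.

Thus $\Gamma$ is determined by a set $\Psi$ of nonsingular elements of $A_T[2]$. At a cusp with core $\Sigma_5$, the long roots must represent all six nonsingular elements of $A_{\Sigma_5}[2]$. For $N=1$ this determines $\Psi$.

For $N=2$ we have $A_T[2]\cong D_5/2D_5$. The reflections in long vectors induce the Weyl group of $D_5$, and $\Psi$ is a root subsystem of $D_5$. The elements $e/2$, for $e$ in the $O(T)$-orbit of $e_1$, include the ten classes of vectors $(\pm1,\pm1,\pm1,\pm1,0)$ and their permutations. All these $e$ define cusps with core $\Sigma_5$.

Hence, on any four coordinates, $\Psi\cap D_4$ has six elements modulo $(1,1,1,1)$, and also six modulo $(1,1,1,-1)$. The only subsystems of $D_4$ with this property are $D_4$ and the coordinate subsystems $D_3$. As this holds for every choice of four coordinates, $\Psi$ is $D_4$ or $D_5$. The index of the corresponding Weyl groups is ten.
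\end{proof}

\subsection{Weierstrass models}\label{ssec:models}

We write $M_*(\Gamma)$ for the algebra of modular forms. Consider the K3 surfaces polarized by $L=H\oplus D_8\oplus D_4$, for which $T_L=H\oplus H(2)\oplus D_4$. By \cite{CM}, they have Weierstrass models
\begin{equation}\label{eq:weierstrass}
y^2=x\big(x^2+2C(t)\,x+D(t)\big),
\end{equation}
where $C$ is quadratic and $D$ is a monic quintic. The lattice $L$ is spanned by the fiber components, the zero section and the 2-torsion section. Give $t,C,D$ the weights $4,10,20$. The space of pairs $(C,D)$ modulo translation of $t$ is then $\operatorname{Spec}M_*(O^+(T_L))$ \cite[Thm.~1.2]{CMW1}.

When $C^2-D$ acquires a double root, two fibers $I_1$ merge to a fiber $I_2$. When $D$ acquires one, two fibers $I_2$ merge to a fiber $I_4$. The new algebraic class in $T_L$ is a $(-2)$-vector in the first case and a long vector in the second. So the period cone is ramified with index two over both discriminants.

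\begin{lemma}\label{lem:cover}
Let $Z\to\operatorname{Spec}M_*(O^+(T_L))$ be a finite $\C^\times$-equivariant cover, with $Z$ normal and irreducible. Suppose that it is branched only over the two discriminants, with ramification indices at most two. Then $Z=\operatorname{Spec}M_*(\Gamma)$ for a subgroup $\Gamma\subset O^+(T_L)$ of finite index.
\end{lemma}

\begin{proof}
The normalized pullback of $Z$ to the period cone is unramified in codimension one, and hence \'etale. Being equivariant, it descends to the simply connected domain $\cD$. So it is trivial, and $\Gamma$ is the stabilizer of a sheet. The quotient of the period cone by $\Gamma$ is open in $Z$, with complement of codimension at least two.
\end{proof}

\begin{proposition}\label{prop:existence}
For each of the five systems of weights in Theorem~\ref{thm:main}, there is an arithmetic group whose algebra of modular forms is freely generated in these weights.
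\end{proposition}

\begin{proof}
\emph{The first group.} Mark two roots of $D$, and translate them to $t=0$ and $t=r$. Write
\[
C^2-D=\prod_{i=1}^5(x_i^2-t),\qquad \prod_{i=1}^5x_i=C(0).
\]
The roots of $D$ define an $\fS_5$-cover, and the $x_i$ define a cover with group $W(D_5)$. Each is branched over one of the two discriminants, with index two. So every intermediate cover of their compositum satisfies Lemma~\ref{lem:cover}.

We use the cover generated by the two marked roots and the coefficients of
\[
f(z)=\prod_{i=1}^5(z+x_i)=f_0(z^2)+zf_1(z^2).
\]
Here $f_1$ is monic, $C^2-D=f_0^2-tf_1^2$, and $f_0(0)=C(0)$. Put $\ell=(C-f_0)/t$ and $m=C+f_0$. Then
\begin{equation}\label{eq:D}
D=t\,(\ell m+f_1^2).
\end{equation}
The cover is the normal hypersurface $\ell(r)m(r)+f_1(r)^2=0$ in the space of all $(\ell,m,f_1,r)$. This is the product of a quadric cone and an affine space. Its double cover, unramified in codimension one, is given by
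\[
\ell=\ell_2s+a^2,\qquad m=m_2s^2+m_6s-b^2,\qquad f_1=s^2+g_4s+ab,\qquad s=t-r .
\]
It is an affine space $Z_1$ with coordinates $(\ell_2,m_2,a,r,g_4,b,m_6)$ of weights $(2,2,3,4,4,5,6)$. Lemma~\ref{lem:cover} applies to $Z_1$.

\emph{The second group.} Over $Z_1$, mark in addition a root $z$ of $f$. Put
\[
u=z^2-r,\qquad v=m_6+m_2u-\ell_2z^2+2z(u+g_4),\qquad w=b-za .
\]
From $2f_0=m-t\ell$ we obtain
\[
2f(z)=uv-w^2 .
\]
So the cover is again the product of a quadric cone and an affine space. Substituting $(u,v,w)=(p^2,q^2,pq)$ gives an affine space $Z_2$ with coordinates $(\ell_2,m_2,z,p,a,q,g_4)$ of weights $(2,2,2,2,3,3,4)$. Lemma~\ref{lem:cover} applies to $Z_2$ as well.

\emph{The groups in dimension five.} Consider the hyperplanes
\[
\{r=0\}\subset Z_1,\qquad\{\ell_2=0\}\subset Z_1,\qquad\{z=p\}\subset Z_2 .
\]
On the first and the third, $D$ has a double root. On the second, \eqref{eq:D} turns \eqref{eq:weierstrass} into
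\[
y^2=x\big((x+m)(x+a^2t)+tf_1^2\big),
\]
which has the additional section $x=-a^2t$, $y=\sqrt{-1}\,atf_1$. So the Picard rank jumps along each hyperplane, and each is the image of a subdomain $\cD\cap \mu^\perp$ with $\mu\in T_L$. Being normal, it is the spectrum of the algebra of modular forms for the stabilizer of this subdomain. The weights are $(2,2,3,4,5,6)$, $(2,3,4,4,5,6)$ and $(2,2,2,3,3,4)$.
\end{proof}

\section{Coarse moduli spaces}\label{sec:moduli}

We use the following known result; see \cite{WW2}, together with \cite{FH,HU,Vi10,Vi18,WW1}.

\begin{theorem}\label{thm:known}
For every standard lattice $T$, the algebra $M_*(W(T))$ is free. For $R=A_3$ and $R=D_4$ the weights are
\[
\begin{array}{c|c|c|c}
R & H^2\oplus R & H\oplus H(2)\oplus R & H(2)^2\oplus R\\
\hline
A_3 & 4,6,8,9,10,12 & 2,4,4,4,5,6 & 2,2,2,2,2,3\\
D_4 & 4,6,8,8,10,12,18 & 2,4,4,4,4,6,10 & 2,2,2,2,2,2,6.
\end{array}
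\]
If $n\ge6$, then $W(T)$ is the kernel of the surjection $O^+(T)\to O(A_T)$. In the last row, $O(A_T)$ is $\fS_3$, $\fS_5$ and $W(E_6)$, respectively. It acts by its reflection representation on the generators of repeated weight, and it fixes the others.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be as in (1). The finite group $\Gamma/W(T)$ acts on the affine space $\operatorname{Spec}M_*(W(T))$, and it is generated by elements that fix a hypersurface. By the Chevalley--Shephard--Todd theorem, $M_*(\Gamma)$ is free.

Conversely, let $\Gamma$ be weighted projective. If all cusps have type (i), then Lemma~\ref{lem:global} and Corollary~\ref{cor:lattice} show that $\Gamma$ is equivalent to a group in (1). Propositions~\ref{prop:six} and~\ref{prop:five} leave at most two further groups for $n=6$ and three for $n=5$.

The groups of Proposition~\ref{prop:existence} are not equivalent to groups in (1). Indeed, the standard lattice would have to be one of the six in the table of Theorem~\ref{thm:known}, as $H^2\oplus A_4$ has a different rational discriminant. Each of these six has at most one generator of odd weight. So $-1$ acts trivially or as a reflection, and $M_*(\pm\Gamma)$ would be free. But each algebra in Proposition~\ref{prop:existence} has two generators of odd weight, so its even part is not free.

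The products of the weights are $5760,576$ for $n=6$, and $1440,2880,288$ for $n=5$. These products are inversely proportional to the covolumes. So the five groups are pairwise inequivalent, and they exhaust the remaining possibilities.

It remains to match weights and lattices. For $n=6$, the group of $Z_2$ is contained in that of $Z_1$, so it is the one with $N=N'=2$. For $n=5$, the index in Proposition~\ref{prop:five} shows that $2880$ and $288$ belong to $H(2)\oplus\Sigma_5$.
\end{proof}

\begin{proposition}\label{prop:full}
Let $M$ be a lattice of signature $(2,n)$ with $n\ge6$. Then $O^+(M)$ is weighted projective if and only if it is equivalent to a group in Table~\ref{tab:K3}.
\end{proposition}

\begin{proof}
Suppose that $\Gamma=O^+(M)$ is weighted projective, and let $T$ be its lattice in Theorem~\ref{thm:main}. The $(-2)$-vectors span $T$ and form one orbit. We multiply $M$ by a rational number so that they are primitive in $M$. Invariance under $W(T)$ then gives $T\subset M\subset T^*$. Put $K=M/T\subset A_T$.

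Suppose first that $\Gamma$ is exceptional, and use the notation of Proposition~\ref{prop:six}. The reflection in a long vector $v$ preserves $M$ if and only if $v/2$ lies in $K$ or in $K^\perp$. Any two long roots are joined by a chain with products $\pm2$. So, after replacing $M$ by its dual if necessary, we have $B\subset K$. If $K$ contained $2A_T$, there would be long roots outside $B$. Hence $K^\perp$ contains an element $\gamma$ of order four. Since $\gamma\perp\epsilon$, we get $2\gamma=\epsilon$, and so $\epsilon\in K\cap K^\perp$. Represent $\epsilon$ by $e/2$, where $e=2q+\sum p_i$ is isotropic. Then $e/2+q$ is a short root outside $T$, which is a contradiction.

So $T$ is standard. Even overlattices of $T$ are again standard and are spanned by $(-2)$-vectors. It follows that $K\cap K^\perp$ has no nonzero isotropic element. Conversely, for any $K$ with this property, $T$ is the even part of $M\cap M^*$. Then $O^+(M)$ is the stabilizer of $K$ in $O^+(T)$. By Theorem~\ref{thm:main}, it is weighted projective exactly when it is generated by reflections and $-1$. We list the subgroups $K$, up to isometry and up to exchanging $K$ and $K^\perp$.

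For $T=H^2\oplus R$ with $R\ne D_4,D_6,D_8$, the group $O(A_T)$ is generated by $-1$, and we obtain $O^+(T)$. For $R=D_4,D_6,D_8$, the group $O(A_T)$ is generated by reflections. A proper stabilizer occurs only when $K$ is generated by a nonzero element for $D_4$, or by a half-spin element for $D_6$. These give the rows $H(2)^2\oplus A_1^4$ and $H^2\oplus D_6^+$. The weights for all these groups are in \cite{HU,WW1}.

For the two remaining lattices, $A_T$ is a quadratic space of minus type over $\mathbb F_2$. The possibilities are as follows. The last column gives $M$ up to duality and rescaling.
\[
\begin{array}{c|l|l|l}
T & K & \text{stabilizer in } O(A_T) & M\\
\hline
H\oplus H(2)\oplus D_4 & 0 & \fS_5 & H\oplus H(2)\oplus D_4\\
 & \text{nonsingular line} & \fS_3\times\fS_2 & H\oplus H(2)\oplus A_1^4\\
 & \text{anisotropic plane} & \fS_3\times\fS_2 & \text{(same group)}\\
\hline
H(2)^2\oplus D_4 & 0 & W(E_6) & H^2\oplus D_4\\
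 & \text{nonsingular line} & W(A_5\oplus A_1) & H^2\oplus A_1^4\\
 & \text{hyperbolic plane} & W(A_4\oplus A_1) & H\oplus H(4)\oplus D_4\\
 & \text{nondegenerate 3-space} & W(A_2^2\oplus A_1) & H\oplus H(4)\oplus A_1^4\\
 & \text{anisotropic plane} & W(A_2^3)\rtimes\Z/2\Z & 
\end{array}
\]
Only the last stabilizer is not generated by reflections. For the others, the weights follow from Theorem~\ref{thm:known} and the degrees of the Weyl groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
Sufficiency follows from Proposition~\ref{prop:full}. So does necessity for $12\le\rho\le14$, since then $\Gamma_L=O^+(T_L)$. For $\rho\le9$, Theorem~\ref{thm:main} gives no groups. For $\rho=11$ it gives, up to equivalence, exactly the three groups in the table.

For $\rho=10$, the first paragraph of the preceding proof shows that $T_L$ is a rescaling of a lattice between $T$ and $T^*$, where $T=H^2\oplus D_8$ or $H^2\oplus E_8$. The lattice $T_L$ has rank twelve, while its discriminant group has at most ten generators. So its form is not divisible by any prime. Hence $T_L$ and $L$ are 2-elementary, and again $\Gamma_L=O^+(T_L)$.

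Finally, every row occurs. An even lattice of signature $(2,n)$ with $n\le8$ embeds primitively in the K3 lattice \cite{Ni}, so for $\rho\ge12$ we take $T_L$ to be an even rescaling of $M$. For $\rho=10,11$, the lattice $M$ is even and $A_M$ has at most two generators. By \cite{Ni}, it embeds primitively, and its complement $L$ satisfies $\Gamma_L=O^+(M)$.
\end{proof}

\end{document}
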